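\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbG}{\mathbb G}
\newcommand{\NL}{\mathbb N_\Lambda}
\newcommand{\U}{\mathrm U}\newcommand{\geo}{\mathrm{geo}}
\newcommand{\perf}{\mathrm{perf}_{\mathrm{dg}}}
\newcommand{\too}{\longrightarrow}
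\DeclareMathOperator{\NMot}{NMot}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\id}{id}

\begin{document}
\title[Additive invariants of smooth stacks]{Additive invariants of smooth stacks\\ with finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all additive invariants of a smooth separated Deligne--Mumford stack, or tame Artin stack, over any field in terms of its cyclotomic inertia. This removes three hypotheses from the decomposition theorem of Tabuada and Van den Bergh: the stack need not be a quotient, its stabilizers may be wild, and the set of primes inverted in the coefficients is arbitrary. For general smooth stacks with finite inertia the formula can fail, and we determine exactly when it holds locally on the coarse space. As an application, over an algebraically closed field of characteristic $p$, the noncommutative motive of a smooth proper Deligne--Mumford stack becomes a direct summand of that of a smooth projective scheme after inverting $p$ alone. Inverting $p$ is necessary.
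\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\mathrm{dgcat}(k)$ be the category of small dg categories over a field $k$. An algebraic stack $\cX$ over $k$ provides such a category, namely its dg category of perfect complexes $\perf(\cX)$.

A functor $E$ from $\mathrm{dgcat}(k)$ to an idempotent complete additive category $\mathrm D$ is an \emph{additive invariant} if it is Morita invariant and splits semi-orthogonal decompositions. Algebraic $K$-theory, cyclic homology and topological Hochschild homology are of this kind. We abbreviate $E(\perf(\cX))$ to $E(\cX)$.

Suppose that a finite group $G$ of order $n$ acts on a smooth separated $k$-scheme $X$, that $1/n\in k$, and that $\mathrm D$ is $\bbZ[1/n]$-linear. Tabuada and Van den Bergh proved in \cite[Thm.~1.1]{TV1} that pull-back induces an isomorphism
\begin{equation}\label{eq:TV}
E([X/G])\simeq\bigoplus_\sigma\widetilde E([X^\sigma/\sigma])^{N(\sigma)}.
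\end{equation}
Here $\sigma$ runs over the cyclic subgroups of $G$ up to conjugacy, and $N(\sigma)$ is the normalizer. The summand $\widetilde E$ is cut out by the idempotent $e_\sigma$ of the representation ring $R(\sigma)_{1/n}$ whose character is the indicator function of the generators. In \cite{TV2} they obtained an analogue for split tori acting with finite stabilizers. Additive invariants are not required to satisfy any form of descent, so these formulas cannot simply be glued over a general orbifold. Our results fall into four parts:
\begin{itemize}
\item[(i)] \emph{Decomposition of stacks:} We extend \eqref{eq:TV} to stacks which need be neither quotients nor tame, with coefficients in any subring of $\bbQ$; see Theorem \ref{thm:main}.
\item[(ii)] \emph{Necessity of finiteness:} We show that the one finiteness hypothesis of that theorem is also necessary, locally on the coarse space; see Theorem \ref{thm:converse}.
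\item[(iii)] \emph{Geometric part:} We compute the terms of the formula using finite covers and coarse spaces; see Theorem \ref{thm:geo}.
\item[(iv)] \emph{Reduction to schemes:} We express the invariants of proper stacks through smooth projective schemes, inverting only the characteristic; see Theorem \ref{thm:schemes}.
\end{itemize}

\subsection*{Statement of results}
Let $p$ be the exponential characteristic of $k$. By a \emph{stack} we mean an algebraic stack of finite type over a field, by default $k$, whose diagonal is quasi-compact, separated and quasi-finite. Fix a subring $\Lambda\subseteq\bbQ$, and let $\NL$ be the set of positive integers invertible in $\Lambda$. Put $\zeta_r:=e^{2\pi i/r}$, $\Lambda_r:=\Lambda[\zeta_r]$ and $\Gamma_r:=(\bbZ/r)^\times$.

\subsubsection*{Decomposition of stacks}
The \emph{cyclotomic inertia stack} $I_r\cX$ of \cite{AGV} classifies objects $x$ of $\cX$ together with an embedding of group schemes $\iota\colon\mu_r\hookrightarrow\Aut(x)$. It is empty for large $r$. It carries a $\Gamma_r$-action and a forgetful morphism $f_r\colon I_r\cX\to\cX$. Perfect complexes on $I_r\cX$ split according to the weights $a\in\bbZ/r$ of $\iota$, and we write $\pr_a$ for the corresponding projectors.

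Let $\cY$ be a smooth stack. By Proposition \ref{prop:idem} below, there is a unique idempotent $e_1\in K_0(\cY)_\Lambda$ whose character at an embedding $\mu_s\hookrightarrow\Aut(y)$ is $0$ if $s$ has a prime factor in $\NL$, and $1$ otherwise. When $\mathrm D$ is $\Lambda$-linear, we call $E^\geo(\cY):=e_1E(\cY)$ the \emph{geometric part} of $E(\cY)$. It depends on $\Lambda$. For every smooth stack $\cX$, the morphisms $\theta_r:=\sum_a(e_1\circ\pr_a\circ f_r^*)\otimes\zeta_r^a$ assemble into
\begin{equation}\label{eq:main}
\theta\colon E(\cX)\too\bigoplus_{r\in\NL}\big(E^\geo(I_r\cX)\otimes_\Lambda\Lambda_r\big)^{\Gamma_r}.
\end{equation}
The invariants exist even if $|\Gamma_r|$ is not invertible in $\Lambda$; see \S\ref{sub:galois}. Consider the condition
\begin{equation}\tag{F}
f_r\colon I_r\cX\to\cX\text{ is finite for every }r\in\NL.
\end{equation}

\begin{theorem}\label{thm:main}
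Let $\cX$ be a smooth stack satisfying \textup{(F)}. Then \eqref{eq:main} is invertible for every additive invariant $E$ with values in a $\Lambda$-linear category. It is natural for pull-back along representable morphisms, and it respects the monoid structures when $E$ is lax monoidal.

Condition \textup{(F)} holds if $\cX$ has finite inertia (for instance, if it is separated) and one of the following is true:
\begin{itemize}
\item[(a)] The geometric stabilizers have diagonalizable identity components. This covers all Deligne--Mumford stacks, wild or not, and all tame stacks in the sense of \cite{AOV}.
\item[(b)] $p$ is not invertible in $\Lambda$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] In the situation of Theorem \ref{thm:main}, suppose that $\mathrm D$ is $\Lambda_r$-linear for each $r\in\NL$ with $I_r\cX\ne\emptyset$. Then $E(\cX)\simeq\bigoplus_{r\in\NL}E^\geo(I_r\cX)$.
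\item[(ii)] Formula \eqref{eq:TV} holds without the assumption $1/n\in k$, with $\sigma$ running over the conjugacy classes of cyclic subgroups of order prime to $p$.
\end{itemize}
\end{corollary}

\begin{example}[Algebraic $K$-theory]
The shape of \eqref{eq:main} and the notion of geometric part come from $K$-theory. Decompositions of this type are due to Vistoli \cite{Vi} for finite groups, to Vezzosi--Vistoli \cite{VV} and Krishna--Sreedhar \cite{KS} for actions with finite stabilizers, and to To\"en \cite{To1,To2} for the rational $G$-theory of Deligne--Mumford stacks. Schadeck \cite{Sc} used cyclotomic inertia to treat the rational $K$-theory of tame quotient stacks; see also Sala \cite{Sa}. Example \ref{ex:double} shows that such a formula may hold in $K$-theory and fail for another additive invariant.
\end{example}

\begin{example}[Hochschild homology and $THH$]
In characteristic zero, the periodic cyclic and Hochschild homology of Deligne--Mumford stacks are described through the inertia stack in \cite{HLP,FPSS}. Suppose instead that $k$ is algebraically closed and $p>1$. The invariants $HH_*$ and $THH_*$ take values in graded $k$-vector spaces, so \eqref{eq:TV} says nothing about them when $p\mid n$. With $\Lambda=\bbZ_{(p)}$, Corollary \ref{cor:main}(i) applies to them for \emph{every} smooth stack with finite inertia. For any finite group $G$ it gives
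\[
THH_*([X/G])\simeq\bigoplus_g THH^\geo_*([X^g/C(g)]),
\]
where $g$ runs over the conjugacy classes of order prime to $p$. By Theorem \ref{thm:geo}(i), the summand of $g$ consists of the stable elements of $THH_*([X^g/S])$, where $S$ is a Sylow $p$-subgroup of the centralizer $C(g)$.
\end{example}

\begin{remark}[Proof of Theorem \ref{thm:main}]
From \cite{TV1,TV2} we take the idea of computing compositions of pull-backs and push-forwards in the $G_0$-groups of fiber products. Twisting by eigenvalues goes back to \cite{To1,EG}. In \cite{TV1} the idempotents come from $R(G)$, and the proof ends with an appeal to Vistoli's theorem. Here there is no group, and we do not assume that $\cX$ has enough vector bundles. We obtain the idempotents from the derived exterior powers of a finite cover. We then show that the two compositions of $f_r^*$ and $f_{r*}$, cut down by idempotents, are multiplication by one class and by its pull-back. A local Lefschetz computation shows that this class is a unit. No earlier decomposition theorem is used.
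\end{remark}

\subsubsection*{Necessity of finiteness}
One would like \eqref{eq:main} to be invertible for all smooth stacks with finite inertia. The obstruction is exactly (F).

\begin{theorem}\label{thm:converse}
Let $\cX$ be a smooth stack with finite inertia and coarse space $M$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cX$ satisfies \textup{(F)}.
\item[(ii)] For every affine scheme $V$ \'etale over $M$, the morphism \eqref{eq:main} for $\cX\times_MV$ is invertible for all additive invariants with values in $\Lambda$-linear categories.
\end{itemize}
If $M$ is affine, it is enough to take $V=M$ in \textup{(ii)}.
\end{theorem}

We do not know whether $V=M$ is enough in general.

\begin{example}[Frobenius kernels]
Let $p>1$ be invertible in $\Lambda$, and let $G=\alpha_p\rtimes\mu_p$ be the Frobenius kernel of $\bbG_a\rtimes\bbG_m$. The embeddings $\mu_p\to G_{\bar k}$, $t\mapsto(a(1-t),t)$, with $a\in\bar k$, are pairwise distinct. Hence $f_p$ is not finite, and \eqref{eq:main} fails for the smooth proper stack $BG$.
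\end{example}

\subsubsection*{Geometric part}
\begin{theorem}\label{thm:geo}
Let $\cY$ be a smooth stack and $E$ an additive invariant with values in a $\Lambda$-linear category.
\begin{itemize}
\item[(i)] Let $g\colon\cZ\to\cY$ be finite flat of degree $d\in\NL$, with $\cZ$ smooth. Suppose that $\cZ$ is an algebraic space, or that $\Lambda=\bbZ_{(\ell)}$ and the stabilizers of $\cZ$ have $\ell$-power order. Then
\[
E^\geo(\cY)\too E(\cZ)\rightrightarrows E(\cZ\times_\cY\cZ)
\]
is a split equalizer. In particular, $E^\geo([Z/H])\simeq E(Z)^H$ when a finite group $H$ with $|H|\in\NL$ acts on a smooth scheme $Z$.
\item[(ii)] Suppose that $\cY$ has finite inertia, that the orders of its stabilizers lie in $\NL$, and that its coarse space $M$ is smooth. Then pull-back induces an isomorphism $E(M)\simeq E^\geo(\cY)$.
\end{itemize}
\end{theorem}

For $\cY=[X/G]$ with $1/n\in k$ and $\Lambda=\bbZ[1/n]$, item (ii) is the theorem on smooth quotients in \cite{TV1}.

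\begin{example}[Elliptic curves]
Let $k$ be algebraically closed, $\Lambda=\bbZ[1/6]$ and $\cX=\overline{\mathcal M}_{1,1}$. In characteristic $2$, the only stabilizer other than $\bbZ/2$ is $\mathrm{SL}_2(\mathbb F_3)$. Thus only $r=1,3$ occur, and $I_3\cX$ has two points, exchanged by $\Gamma_3$. Theorems \ref{thm:main} and \ref{thm:geo}(ii) give $E(\cX)\simeq E(\mathbb P^1)\oplus E(k)^{\oplus2}\simeq E(k)^{\oplus4}$. In characteristic $3$ the exceptional stabilizer is $\bbZ/3\rtimes\bbZ/4$, the values $r=1,2,4$ occur, and $E(\cX)\simeq E(k)^{\oplus6}$.
\end{example}

\subsubsection*{Reduction to schemes}
Let $\U$ be the universal additive invariant. Applying Theorem \ref{thm:main} one prime at a time leads to the following result.

\begin{theorem}\label{thm:schemes}
Let $k$ be algebraically closed, and let $\cX$ be a smooth proper stack for which every $f_r$ is finite, for instance a Deligne--Mumford stack or a tame stack. Then $\U(\cX)_{1/p}$ is a direct summand of $\U(Y)_{1/p}$ for some smooth projective $k$-scheme $Y$.
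\end{theorem}

In characteristic zero, and for tame projective stacks, Bergh, Lunts and Schn\"urer \cite{BLS} proved the stronger statement that $\perf(\cX)$ is an admissible subcategory of some $\perf(Y)$. Our proof uses their theorem for tame finite quotients.

\begin{remark}[Inverting $p$ is necessary]
Let $p>1$ and $G=\bbZ/p$. The trivial representation generates $\perf(BG)$, which is therefore Morita equivalent to the cochain algebra $C^*(G,k)$. Being an $E_\infty$-algebra, the latter is a retract of its Hochschild complex. So $HH_*(BG)$ contains $H^*(G,k)$ and is infinite dimensional, whereas $HH_*(Y)$ is finite dimensional for $Y$ smooth and projective.
\end{remark}

\subsection*{Notations}
Functors between categories of complexes are derived. Fiber products are underived unless stated otherwise, and $q_1,q_2$ denote their projections. We write $K_0$ and $G_0$ for the Grothendieck groups of perfect complexes and of coherent sheaves. A subscript $R$ denotes extension of coefficients to $R$, and a subscript $1/n$ means $R=\bbZ[1/n]$.

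\section{Preliminaries}
\subsection{Noncommutative motives}
We use the following facts from \cite{Ta}; see also \cite[\S2--3]{TV1}. There is a symmetric monoidal additive invariant $\U\colon\mathrm{dgcat}(k)\to\NMot(k)$ such that $\Hom(\U(\cA),\U(\cB))$ is the Grothendieck group of the $\cA$-$\cB$-bimodules which are perfect over $\cB$. In particular, an exact triangle of dg functors gives an additive relation between morphisms. Every (lax monoidal) additive invariant with values in an $R$-linear category factors through a (lax monoidal) $R$-linear functor on $\NMot(k)_R$. It therefore suffices to prove our positive results for $\U(-)_\Lambda$.

For a stack $\cY$, the tensor product makes $\U(\cY)$ a commutative monoid. The ring $K_0(\cY)=\Hom(\U(k),\U(\cY))$ acts on it, and we denote a class and multiplication by that class by the same symbol.

\subsection{Galois descent}\label{sub:galois}
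For $r\in\NL$, the ring $\Lambda_r$ is a free and \'etale Galois extension of $\Lambda$, with $c\in\Gamma_r$ acting by $\zeta_r\mapsto\zeta_r^c$. Choose $\lambda\in\Lambda_r$ of trace $1$. Let $N$ be an object with a $\Gamma_r$-action in an idempotent complete $\Lambda$-linear category, and give $N\otimes_\Lambda\Lambda_r$ the diagonal action. The endomorphism $\sum_cc\circ\lambda$ is an idempotent whose image is the object of invariants. Hence $(N\otimes_\Lambda\Lambda_r)^{\Gamma_r}$ exists and is preserved by additive functors. It equals $N$ if the action on $N$ is trivial.

For $N,N'\in\NMot(k)_\Lambda$, a morphism $N_{\Lambda_r}\to N'_{\Lambda_r}$ in $\NMot(k)_{\Lambda_r}$ is the same as a $\Lambda_r$-linear morphism $N\otimes_\Lambda\Lambda_r\to N'\otimes_\Lambda\Lambda_r$ in $\NMot(k)_\Lambda$.

\subsection{Stacks}\label{sub:stacks}
A stack in our sense has quasi-affine diagonal, and its stabilizers are finite group schemes of bounded order. We will use the following standard results.
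\begin{itemize}
\item On a smooth stack, the perfect complexes are the complexes with bounded coherent cohomology. Thus $K_0=G_0$.
\item Every stack receives a finite surjective morphism from a scheme \cite[Thm.~2.7]{EHKV}.
\item A stack with finite inertia has a coarse space $M$ of finite type, and the morphism to $M$ is a proper universal homeomorphism. \'Etale locally on $M$, the stack has a finite flat cover by an affine scheme. Conversely, if such a cover exists, then $M$ is affine. See \cite{KM,Ry}.
\item An integral stack $\cY$ has a dense open substack which is a gerbe over an integral scheme. The generic fiber $\cG$, a gerbe over a field, is the \emph{generic gerbe}. It is smooth over that field. By localization, $G_0(\cY)\to G_0(\cG)$ is surjective, and every element of its kernel comes from a closed substack other than $\cY$.
\end{itemize}

\subsection{Cyclotomic inertia}
Much of the next lemma is known; compare \cite{AGV,Sa,SU}.

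\begin{lemma}\label{lem:inertia}
Let $\cX$ be a stack and $r\ge1$.
\begin{itemize}
\item[(i)] The morphism $f_r$ is quasi-affine and of finite type. It is affine if $\cX$ has finite inertia.
\item[(ii)] If $\cX$ is smooth, so is $I_r\cX$. At a geometric point $(x,\iota)$, the homology of the cotangent complex of $f_r$ lies in degrees $0$ and $1$, and has no nonzero $\iota(\mu_r)$-invariants.
\item[(iii)] Suppose that $\cX$ has finite inertia. Then $f_r$ is finite if $r$ is prime to $p$, or if the geometric stabilizers have diagonalizable identity components.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $x\in\cX(S)$, homomorphisms $\mu_r\to\Aut(x)$ form a closed subscheme of the Weil restriction of $\Aut(x)\times_S\mu_{r,S}$ along $\mu_{r,S}\to S$. This Weil restriction is of finite type and quasi-affine over $S$, and is affine if $\Aut(x)$ is. The kernel of such a homomorphism is of multiplicative type \cite[Exp.~IX, Thm.~6.8]{SGA3}, so its order is locally constant. Hence being an embedding is an open and closed condition.

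(ii) An $S$-point of $I_r\cX$ is a representable morphism $B\mu_{r,S}\to\cX$. Let $S$ be affine, and consider a square-zero extension of $S$ with ideal $J$. By \cite{Ol} and the linear reductivity of $\mu_r$, obstructions, deformations and infinitesimal automorphisms are governed by $H^i(x^*\mathbb T_\cX\otimes J)^{\mu_r}$ for $i=1,0,-1$. The tangent complex $\mathbb T_\cX$ has Tor-amplitude $[-1,0]$, so the obstructions vanish and $I_r\cX$ is smooth. Moreover, at a geometric point, the differential of $f_r$ identifies the tangent complex of $I_r\cX$ with $(x^*\mathbb T_\cX)^{\mu_r}$. The relative tangent complex is therefore the part of $x^*\mathbb T_\cX[-1]$ of nonzero weight. Dualizing gives the claim.

(iii) By (i), it suffices to check the valuative criterion. Let $R$ be a discrete valuation ring over $k$ with fraction field $F$, let $x\in\cX(R)$, and put $G=\Aut(x)$. We must extend an embedding $\mu_{r,F}\to G_F$ over $R$. Any extension as a morphism of schemes is a homomorphism, because $\mu_r$ is flat and $G$ is separated. It is then an embedding by the proof of (i). We may thus treat the prime-to-$p$ and $p$-primary factors of $\mu_r$ separately.

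If $r$ is prime to $p$, then $\mu_{r,R}$ is normal, and the extension exists because $G$ is finite. If $r$ is a power of $p$, let $H\subseteq G$ be the schematic closure of $\mu_{r,F}$. It is a finite flat commutative group scheme. A power of Frobenius kills $H_F$, hence $H$. The geometric closed fiber of $H$ is therefore connected, and so diagonalizable by hypothesis. Consequently the Cartier dual of $H$ is finite \'etale with constant generic fiber. It is then constant, and $\mu_{r,F}\simeq H_F$ extends over $R$.
\end{proof}

\section{Idempotents of the Grothendieck ring}
\subsection{Traces}\label{sub:traces}
Let $\widehat\mu=\varprojlim\mu_s$ be the diagonalizable group scheme with character group $\bbQ/\bbZ$. A \emph{twisted point} of a stack $\cY$ is a point $y\in\cY(K)$, with $K$ algebraically closed, together with a homomorphism $\gamma\colon\widehat\mu_K\to\Aut(y)$. It factors through an embedding of $\mu_{s,K}$ for a unique $s$, the \emph{order} of $\gamma$. Thus twisted points of order $s$ are geometric points of $I_s\cY$, or equivalently representable morphisms $B\mu_{s,K}\to\cY$. We denote this last morphism by $\gamma$ as well.

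Write $s_\Lambda$ for the largest divisor of $s$ in $\NL$. The primary decomposition of $\widehat\mu$ gives a factorization $\gamma=\gamma_\Lambda\gamma'$ into commuting homomorphisms of orders $s_\Lambda$ and $s/s_\Lambda$.

For a subring $R\subseteq\bbC$, the \emph{trace} at $\gamma$ is the $R$-algebra homomorphism
\[
\tr_\gamma\colon K_0(\cY)_R\xrightarrow{\gamma^*}R[t]/(t^s-1)\xrightarrow{t\mapsto\zeta_s}R[\zeta_s].
\]
In other words, a weight $a\in\bbQ/\bbZ$ contributes $e^{2\pi ia}$. If $\gamma$ is trivial, then $\tr_\gamma$ is the rank at $y$. Traces commute with pull-back, and representable morphisms preserve orders.

The weight summands of a perfect complex on $I_s\cY$ have locally constant rank. Hence $\tr_\gamma$ depends only on the connected component of $\gamma$ in $\coprod_sI_s\cY$. These components are finite in number, and we obtain a homomorphism to a finite product
\begin{equation}\label{eq:traces}
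K_0(\cY)_R\too\prod_s\ \prod_{\pi_0(I_s\cY)}R[\zeta_s].
\end{equation}

\begin{lemma}\label{lem:units}
Let $\cY$ be a smooth stack.
\begin{itemize}
\item[(i)] The kernel of \eqref{eq:traces} consists of nilpotent elements. Hence every idempotent of the image lifts to a unique idempotent of $K_0(\cY)_R$.
\item[(ii)] Let $e,u\in K_0(\cY)_R$, with $e$ idempotent. Suppose that $\tr_\gamma(u)$ is a unit of $R[\zeta_s]$ for every $\gamma$, of order $s$, with $\tr_\gamma(e)=1$. Then $eu$ is a unit of $eK_0(\cY)_R$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) is Theorem \ref{thm:nil} applied to $1\in G_0(\cY)_R=K_0(\cY)_R$. In (ii), the element $eu+1-e$ becomes a unit in the target of \eqref{eq:traces}. The target is integral over the image, so this element is a unit in the image. By (i), it is a unit in $K_0(\cY)_R$.
\end{proof}

\subsection{Construction of the idempotents}
\begin{lemma}\label{lem:regular}
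Let $\cY$ be smooth and connected, and let $g\colon Z\to\cY$ be a finite surjective morphism from an algebraic space. Let $d>0$ be the rank of the perfect complex $P:=g_*\cO_Z$. For every twisted point $\gamma$ of order $s$, we have $s\mid d$ and
$\gamma^*[P]=\frac ds(1+t+\dots+t^{s-1})$.
\end{lemma}
\begin{proof}
The homology sheaves of $\gamma^*P$ are push-forwards of coherent sheaves on $Z':=Z\times_\cY B\mu_{s,K}$. Since $\gamma$ is representable, $Z'$ is an algebraic space. It is finite over $B\mu_{s,K}$, so it is a finite $K$-scheme. Thus $G_0(Z')$ is generated by $K$-points. Each of these pushes forward to the regular representation of $\mu_s$. Comparing ranks finishes the proof.
\end{proof}

\begin{proposition}\label{prop:idem}
Let $\cY$ be a smooth stack. For each $r\in\NL$ there is a unique idempotent $e_r\in K_0(\cY)_\Lambda$ such that $\tr_\gamma(e_r)=1$ if $\gamma_\Lambda$ has order $r$, and $\tr_\gamma(e_r)=0$ otherwise. These idempotents are orthogonal, almost all are zero, and their sum is $1$. They are preserved by representable pull-back between smooth stacks.
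\end{proposition}
\begin{proof}
We may assume that $\cY$ is connected. Choose $P$ as in Lemma \ref{lem:regular}. The derived exterior powers $\wedge^iP$ are perfect and commute with pull-back; see \cite[\S25.2]{Lu}. On $B\mu_{s,K}$, derived exterior powers induce the usual $\lambda$-operations, by the filtration attached to an exact triangle. Hence the polynomial $c(z):=\sum_{i=0}^d[\wedge^iP](-z)^i$ satisfies
\begin{equation}\label{eq:charpoly}
\tr_\gamma(c(z))=\prod_{a\in\bbZ/s}(1-\zeta_s^az)^{d/s}=(1-z^s)^{d/s}
\end{equation}
for every $\gamma$ of order $s$.

Let $A$ be the image of \eqref{eq:traces} for $R=\Lambda$. Let $V_r\subseteq\Spec A$ be the union of the images of those factors $\Spec\Lambda_s$ for which $s_\Lambda=r$. The target of \eqref{eq:traces} is a finite extension of $A$, so the sets $V_r$ are closed and cover $\Spec A$.

They are also disjoint. Indeed, suppose that a prime $\mathfrak p$ lies in the images of two factors, of orders $s$ and $s'$. By \eqref{eq:charpoly}, we have $(1-z^s)^{d/s}=(1-z^{s'})^{d/s'}$ over $A/\mathfrak p$. Count the distinct roots of both sides. If $A/\mathfrak p$ has characteristic zero, we get $s=s'$. If it has characteristic $\ell>0$, then $s$ and $s'$ have the same prime-to-$\ell$ part, and $\ell\notin\NL$. In both cases $s_\Lambda=s'_\Lambda$.

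The $V_r$ thus define orthogonal idempotents of $A$ with sum $1$. All the assertions now follow from Lemma \ref{lem:units}(i).
\end{proof}

\begin{lemma}\label{lem:local}
Let $\Lambda=\bbZ_{(\ell)}$ and let $\cY$ be smooth. If $\xi\in K_0(\cY)$ has rank prime to $\ell$ everywhere, then $e_1\xi$ is a unit of $e_1K_0(\cY)_\Lambda$.
\end{lemma}
\begin{proof}
If $\tr_\gamma(e_1)=1$, then the order $s$ of $\gamma$ is a power of $\ell$. The ring $\Lambda_s$ is local, and $\tr_\gamma(\xi)$ is congruent to the rank modulo its maximal ideal. Apply Lemma \ref{lem:units}(ii).
\end{proof}

\section{Proofs: decomposition of stacks}
Let $\cX$ be a smooth stack. Fix $r\in\NL$, and write $f\colon I\to\cX$ for $f_r\colon I_r\cX\to\cX$. Weights add under tensor product, so
\[
\tw:=\sum_{a\in\bbZ/r}\zeta_r^a\pr_a
\]
is an automorphism of the monoid $\U(I)_{\Lambda_r}$. Consider the idempotent
\[
\epsilon:=\tw^{-1}(e_1)\in K_0(I)_{\Lambda_r}.
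\]
As endomorphisms of $\U(I)_{\Lambda_r}$, we have $\tw\circ\,\epsilon=e_1\circ\tw$.

A twisted point of $I$ is a triple $(x,\iota,\gamma)$, where $\iota$ and $\gamma$ are commuting homomorphisms $\widehat\mu\to\Aut(x)$ and $\iota$ has order $r$. At such a point, $\tr_\gamma\circ\tw=\tr_{\iota\gamma}$. Hence $\tr_\gamma(\epsilon)=\tr_{\iota^{-1}\gamma}(e_1)$. Since $(\iota^{-1}\gamma)_\Lambda=\iota^{-1}\gamma_\Lambda$, we obtain
\begin{equation}\label{eq:epsilon}
\tr_{(x,\iota,\gamma)}(\epsilon)=\begin{cases}1&\text{if }\gamma_\Lambda=\iota,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular $\epsilon\cdot f^*(e_r)=\epsilon$, by Lemma \ref{lem:units}(i).

\begin{proposition}\label{prop:key}
If $f$ is finite, then $\epsilon\circ f^*\colon e_r\U(\cX)_{\Lambda_r}\to\epsilon\,\U(I)_{\Lambda_r}$ is invertible.
\end{proposition}

\subsection*{Proof of Theorem \ref{thm:main}}
An element $c\in\Gamma_r$ acts on $\U(I)$ by push-forward along $(x,\iota)\mapsto(x,\iota^c)$. This action fixes $f^*$ and $e_1$, and multiplies weights by $c$. It therefore permutes the terms of $\theta_r=\sum_a(e_1\circ\pr_a\circ f^*)\otimes\zeta_r^a$, so $\theta_r$ takes values in the invariants. The $\Lambda_r$-linear extension of $\theta_r$ is
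\begin{equation}\label{eq:linear}
e_1\circ\tw\circ f^*=\tw\circ\,\epsilon\circ f^*.
\end{equation}
This is a morphism of monoids, it is natural for representable morphisms, and it factors through the summand cut out by $e_r$. So far we have not used (F).

Assume (F). By Proposition \ref{prop:key}, the morphism \eqref{eq:linear} is a $\Gamma_r$-equivariant isomorphism
\[
e_r\U(\cX)_\Lambda\otimes_\Lambda\Lambda_r\xrightarrow{\ \sim\ }e_1\U(I)_\Lambda\otimes_\Lambda\Lambda_r.
\]
Taking invariants as in \S\ref{sub:galois} and summing over $r$ shows that $\theta$ is invertible. The sufficient conditions for (F) follow from Lemma \ref{lem:inertia}(iii).\qed

\subsection*{Proof of Proposition \ref{prop:key}}
Since $f$ is finite and $\cX$ is smooth, $f_*$ preserves perfect complexes. Put $u:=f_*(\epsilon)\in K_0(\cX)_{\Lambda_r}$. The projection formula gives
\[
f_*\circ\epsilon=e_r\circ f_*\circ\epsilon,\qquad f_*\circ\epsilon\circ f^*=u.
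\]
By the next two lemmas, both compositions of $\epsilon\circ f^*$ with $f_*\circ\epsilon$ are automorphisms of the summands in question. This proves the proposition.

\begin{lemma}\label{lem:kernel}
The endomorphism $\epsilon\circ f^*\circ f_*\circ\epsilon$ of $\U(I)_{\Lambda_r}$ is multiplication by $\epsilon\cdot f^*(u)$.
\end{lemma}
\begin{proof}
Let $\cW:=I\times_\cX I$. The projection $q_2$ is finite and $I$ is smooth. So every coherent sheaf $\cK$ on $\cW$ defines an endofunctor $q_{2*}(q_1^*(-)\otimes\cK)$ of $\perf(I)$. This gives a homomorphism
\[
\Phi\colon G_0(\cW)_{\Lambda_r}\too\End(\U(I)_{\Lambda_r}).
\]
By base change, $f^*f_*$ is given by pull-back and push-forward through the derived fiber product. The structure sheaf of the latter has finitely many nonzero homology sheaves, since $f_*\cO_I$ is perfect, and these are coherent on $\cW$. Its Postnikov filtration shows that $f^*\circ f_*=\Phi(\kappa)$, where $\kappa$ is their alternating sum. By the projection formula,
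\[
\epsilon\circ f^*\circ f_*\circ\epsilon=\Phi(\epsilon_{12}\kappa),\qquad\epsilon_{12}:=q_1^*(\epsilon)\,q_2^*(\epsilon)\in K_0(\cW)_{\Lambda_r}.
\]

The diagonal $\Delta\colon I\to\cW$ is a closed immersion. A twisted point of its complement is a tuple $(x,\iota_1,\iota_2,\gamma)$ with $\iota_1\ne\iota_2$. By \eqref{eq:epsilon}, the trace of $\epsilon_{12}$ vanishes at every such point. Since $\epsilon_{12}$ is idempotent, Theorem \ref{thm:nil} shows that $\epsilon_{12}\kappa$ restricts to zero on the complement. By localization, $\epsilon_{12}\kappa=\Delta_*(v)$ for some $v\in G_0(I)_{\Lambda_r}=K_0(I)_{\Lambda_r}$.

Now $\Phi(\Delta_*v)$ is multiplication by $v$. Evaluating at $1\in K_0(I)$ gives $v=\epsilon\cdot f^*f_*(\epsilon)$.
\end{proof}

\begin{lemma}\label{lem:lefschetz}
The class $u$ is a unit of $e_rK_0(\cX)_{\Lambda_r}$.
\end{lemma}
\begin{proof}
Let $(x,\gamma)$ be a twisted point of $\cX$ over $K$, of order $s$ with $s_\Lambda=r$. By Lemma \ref{lem:units}(ii), we must show that $\tr_\gamma(u)$ is a unit of $\Lambda_s$.

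The derived base change of $f$ along $\gamma\colon B\mu_{s,K}\to\cX$ is given by a $\bbZ/s$-graded simplicial commutative $K$-algebra $A$. Its total homology is finite dimensional, because $f_*\cO_I$ is perfect. The finite scheme $J:=\Spec H_0(A)$ parametrizes the embeddings $\mu_r\hookrightarrow\Aut(x)$, and $\mu_s$ acts on it by conjugation. As in the preceding proof, $\gamma^*(u)$ is the push-forward to $B\mu_{s,K}$ of
\[
\epsilon\cdot\sum_i(-1)^i[H_i(A)]\in G_0([J/\mu_s])_{\Lambda_r}.
\]
The point $\iota_0:=\gamma_\Lambda$ of $J$ is fixed by $\mu_s$. Write $J=J_0\amalg J_1$, where $J_0$ is the component of $\iota_0$, and correspondingly $A=A_0\times A_1$.

\emph{The part $J_1$ contributes zero to the trace.} By d\'evissage, $G_0([J_1/\mu_s])$ is generated by classes pushed forward from the stacks $B\mu_h$, where $\mu_h\subseteq\mu_s$ is the stabilizer of a point $\iota\ne\iota_0$. If $h<s$, every representation induced from $\mu_h$ is a multiple of $1+t^h+\dots+t^{s-h}$, which vanishes at $\zeta_s$. If $h=s$, then $(x,\iota,\gamma)$ is a twisted point of $I$, and $\epsilon$ has trace zero there by \eqref{eq:epsilon}.

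\emph{The part $J_0$ contributes a unit.} The trace of $\epsilon$ at $(x,\iota_0,\gamma)$ is $1$. Hence $\tr_\gamma(u)$ is the value at $\zeta_s$ of
\[
\chi(A_0):=\sum_i(-1)^i[H_i(A_0)]\in\bbZ[t]/(t^s-1).
\]
Let $V$ and $W$ be the homology groups in degrees $0$ and $1$ of $L_{A_0/K}\otimes_{A_0}K$. This complex is the fiber of the cotangent complex of $f$ at $(x,\iota_0)$. By Lemma \ref{lem:inertia}(ii), it has no other homology, and no weight $a\in\bbZ/s$ of $V$ or $W$ is divisible by $r$.

Lift $V$ homogeneously to the maximal ideal of $H_0(A_0)$. This gives a graded morphism $\Sym(V)\to A_0$, surjective on $H_0$. Put $A':=A_0\otimes^{\mathbf L}_{\Sym(V)}K$. Then $H_0(A')=K$ and $L_{A'/K}\otimes_{A'}K\simeq W[1]$. By the Hurewicz theorem for the cotangent complex \cite[\S25.3.6]{Lu}, there is a canonical isomorphism $H_1(A')\simeq W$. The resulting morphism from the derived symmetric algebra on $W[1]$ to $A'$ is an isomorphism on $H_0$ and on cotangent complexes, so it is an equivalence (\emph{loc.\ cit.}). Thus multiplication induces isomorphisms $\wedge^iW\simeq H_i(A')$, which respect the weights.

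Computing $\chi(A')$ also by the Koszul resolution of $K$ over $\Sym(V)$, we find
\[
\chi(A_0)\cdot\sum_i(-1)^i[\wedge^iV]=\chi(A')=\sum_i(-1)^i[\wedge^iW].
\]
At $t=\zeta_s$ this reads
\[
\tr_\gamma(u)\cdot\prod_a(1-\zeta_s^a)=\prod_b(1-\zeta_s^b),
\]
where $a$ and $b$ run over the weights of $V$ and $W$, with multiplicity. Since $r\nmid b$ and $r\mid s$, the order of $\zeta_s^b$ has a prime factor $\ell$ dividing $r$. Then $1-\zeta_s^b$ divides $1-\zeta_\ell$, which divides $\ell\in\Lambda^\times$. The right-hand side is therefore a unit of $\Lambda_s$, and so is $\tr_\gamma(u)$.
\end{proof}

\subsection*{Proof of Corollary \ref{cor:main}}
By Proposition \ref{prop:key}, the morphism \eqref{eq:linear} is an isomorphism $e_r\U(\cX)_{\Lambda_r}\simeq e_1\U(I_r\cX)_{\Lambda_r}$. This gives item (i).

For item (ii), take $\Lambda=\bbZ[1/n]$. For a cyclic subgroup $\sigma$ of order $r$, put $Y_\sigma:=X^\sigma\times\underline{\mathrm{Isom}}(\mu_r,\sigma)$. This scheme is empty unless $r$ is prime to $p$. We have $I_r[X/G]=[(\coprod_{|\sigma|=r}Y_\sigma)/G]$ and $I_r[X^\sigma/\sigma]=[Y_\sigma/\sigma]$, where $\sigma$ acts trivially. For $r$ prime to $p$, Theorems \ref{thm:main} and \ref{thm:geo}(i) give
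\begin{align*}
e_rE([X/G])&\simeq\Big(\bigoplus_{|\sigma|=r}(E(Y_\sigma)\otimes_\Lambda\Lambda_r)^{\Gamma_r}\Big)^G,\\
e_rE([X^\sigma/\sigma])&\simeq(E(Y_\sigma)\otimes_\Lambda\Lambda_r)^{\Gamma_r}.
\end{align*}
By naturality, pull-back identifies $e_rE([X/G])$ with $(\bigoplus_{|\sigma|=r}e_rE([X^\sigma/\sigma]))^G$. Finally, the idempotents $e_r$ and $e_\sigma$ of $K_0([X^\sigma/\sigma])_\Lambda$ have the same traces, so they are equal.\qed

\begin{remark}[No finer decomposition]
Under (F), the factors of \eqref{eq:main} split further according to the $\Gamma_r$-orbits on $\pi_0(I_r\cX)$. This gives one nonzero idempotent of $K_0(\cX)_\Lambda$ for each orbit, and these idempotents are primitive. Indeed, let $e$ be any idempotent. For a prime $\ell\notin\NL$, removing the $\ell$-primary part of $\gamma$ does not change $\tr_\gamma(e)\in\{0,1\}$ modulo a prime above $\ell$. Hence $\tr_\gamma(e)=\tr_{\gamma_\Lambda}(e)$. Moreover, $\Gamma_r$ changes traces by Galois conjugation. So $e$ is determined by a $\{0,1\}$-valued function on the set of orbits, and the claim follows by counting.
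\end{remark}

\section{Proofs: necessity of finiteness}
Consider the additive invariant
\[
E_{\mathrm{end}}(-):=\Hom_{\NMot(k)}(\U(k[z]),\U(-))_\Lambda.
\]
Its value at a stack is the Grothendieck group, with coefficients in $\Lambda$, of the triangulated category of pairs $(P,\phi)$, where $P$ is a perfect complex and $\phi$ is an endomorphism of $P$.

\begin{lemma}\label{lem:integral}
Let $\cX$ be a smooth stack with a morphism to $\Spec B$, where $B$ is a $k$-algebra. Suppose that the global sections of every coherent sheaf on $\cX$ form a finite $B$-module. If \eqref{eq:main} is surjective for $E_{\mathrm{end}}$, then $H^0(I_r\cX,\cO)$ is integral over $B$ for every $r\in\NL$.
\end{lemma}
\begin{proof}
Let $h$ be a function on $I=I_r\cX$. By Galois descent, \eqref{eq:linear} maps $E_{\mathrm{end}}(\cX)_{\Lambda_r}$ onto $e_1E_{\mathrm{end}}(I)_{\Lambda_r}$. Hence $e_1[\cO_I,h]$ is a $\Lambda_r$-linear combination of finitely many classes $e_1\pr_af^*[P_j,\phi_j]$.

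The endomorphism rings of the cohomology sheaves of the $P_j$ are finite over $B$. So some monic polynomial $Q\in B[z]$ has the property that each $Q(\phi_j)$ acts by zero on these sheaves. As $P_j$ is bounded, $Q(\phi_j)$ is nilpotent.

Let $y$ be a geometric point of $I$. To a pair $(P,\phi)$ on $I$, assign the Euler characteristic of the generalized $h(y)$-eigenspace of $\phi$ on $H^*(y^*P)$. This defines a linear form on $E_{\mathrm{end}}(I)_{\Lambda_r}$. It is unchanged by multiplication by $e_1$, which has rank one. It takes the value $1$ on $[\cO_I,h]$, so it is nonzero on some $\pr_af^*[P_j,\phi_j]$. Thus $h(y)$ is an eigenvalue of some $\phi_j$ at $f(y)$, and $Q(h)$ vanishes at $y$. Since $I$ is reduced, $Q(h)=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:converse}}
We have $I_r(\cX\times_MV)=I_r\cX\times_MV$, so (F) is \'etale local on $M$. Hence (i) implies (ii) by Theorem \ref{thm:main}.

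For the converse, we may assume that $M=\Spec B$ and that \eqref{eq:main} is invertible for $\cX$. Since $\cX\to M$ is proper, Lemma \ref{lem:integral} applies. Let $r\in\NL$. The stack $I_r\cX$ is affine over $\cX$. It therefore has finite inertia and, \'etale locally on $M$, a finite flat cover by an affine scheme. By \S\ref{sub:stacks}, its coarse space $N$ is affine and of finite type. Lemma \ref{lem:integral} now shows that $N\to M$ is finite, so $I_r\cX\to M$ is proper. As $\cX\to M$ is separated, $f_r$ is proper. Being affine, it is finite.\qed

\begin{example}[Non-finite inertia]\label{ex:double}
Let $p\ne2$ and $\Lambda=\bbZ[1/2]$. Let $G=\bbZ/2$ act on the affine line with doubled origin by exchanging the two origins and fixing all other points. The quotient $\cX$ is a smooth Deligne--Mumford stack, and $I_2\cX$ is its open substack $\bbG_m\times BG$. The finiteness hypothesis of Lemma \ref{lem:integral} holds with $B=k[t]$, and $t^{-1}$ is not integral over $B$. So \eqref{eq:main} fails for $E_{\mathrm{end}}$.

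It nevertheless holds for $K_*(-)_\Lambda$. The complement of $\bbG_m\times BG$ is $\Spec k$, on which $e_2$ vanishes. Quillen's localization sequence gives $e_2K_*(\cX)_\Lambda\simeq e_2K_*(\bbG_m\times BG)_\Lambda$, and Theorem \ref{thm:main} applies to $\bbG_m\times BG$.
\end{example}

\section{Proofs: geometric part}
\subsection*{Proof of Theorem \ref{thm:geo}(i)}
In both cases $g^*(e_1)=1$, by Proposition \ref{prop:idem}. Put $\xi:=[g_*\cO_\cZ]$. We claim that $e_1\xi$ has an inverse $v$ in $e_1K_0(\cY)_\Lambda$. In the second case this is Lemma \ref{lem:local}. In the first, Lemma \ref{lem:regular} shows that the order of every twisted point divides $d$. So $\tr_\gamma(e_1)=1$ only for trivial $\gamma$, where $\tr_\gamma(\xi)=d$, and Lemma \ref{lem:units}(ii) applies.

Set $\rho:=v\circ g_*$ and $\rho':=g^*(v)\circ q_{2*}$. Flat base change and the projection formula give
\[
\rho\circ g^*=e_1,\qquad\rho'\circ q_2^*=\id,\qquad\rho'\circ q_1^*=g^*\circ\rho.
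\]
Together with $q_1^*\circ g^*=q_2^*\circ g^*$, these are the identities of a split equalizer.\qed

\subsection*{Proof of Theorem \ref{thm:geo}(ii)}
We may assume that $\cY$ is connected. The morphism $\pi\colon\cY\to M$ is flat, by miracle flatness applied to a smooth chart. Put $\cW:=\cY\times_M\cY$ and $e_{12}:=q_1^*(e_1)q_2^*(e_1)$. The diagonal $\Delta\colon\cY\to\cW$ is a finite homeomorphism. By the hypothesis on stabilizers, $e_1$ and $e_{12}$ have nonzero trace only at trivial twisted points.

\begin{lemma}\label{lem:diagonal}
We have $e_{12}G_0(\cW)_\Lambda\subseteq\Delta_*G_0(\cY)_\Lambda$.
\end{lemma}
\begin{proof}
We use Noetherian induction on supports. By d\'evissage, it suffices to treat a class $\beta$ on an integral closed substack $\cW'\subseteq\cW$. Let $\cY'\subseteq\cY$ be its reduced preimage, with generic gerbe $\cG$ over a field $F$. The field $F$ is purely inseparable over the corresponding residue field of $M$, so the generic gerbe of $\cW'$ is $\cG\times_F\cG$.

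The diagonal $\delta$ of $\cG$ is finite flat, and its degree is the order of the stabilizer. By Lemma \ref{lem:units}(ii), applied over $F$, the class $[\delta_*\cO]$ is invertible on the summand cut out by $e_{12}$. Since $\delta_*\delta^*$ is multiplication by this class, the restriction of $e_{12}\beta$ to $\cG\times_F\cG$ lies in the image of $\delta_*$. Hence there is a $\beta'\in G_0(\cY')_\Lambda$ such that $e_{12}\beta-\Delta_*\beta'$ comes from a smaller closed substack. Multiply by $e_{12}$, and conclude by the projection formula and induction.
\end{proof}

If $\cY$ is wild, $\pi_*$ need not preserve perfect complexes, so we modify it. Call a perfect complex $Q$ on $\cY$ \emph{small} if $\pi_*(Q\otimes-)$ preserves bounded coherent complexes, and continues to do so after any flat Noetherian base change of $M$. Small complexes are closed under direct summands and under tensoring with perfect complexes.

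There is a formal $\Lambda$-linear combination $\sum_jc_jQ_j$ of small complexes of total rank one. If $1/p\notin\Lambda$, then $\cY$ is tame and $\cO_\cY$ is small. Otherwise, take $P=g_*\cO_Z$ of rank $d$ as in Lemma \ref{lem:regular}. It is small, because $g$ has finite Tor-dimension, $\pi g$ is finite, and $\pi_*(P\otimes-)=(\pi g)_*g^*$. For $i\geq1$ prime to $p$, the complex $\wedge^iP$ is a summand of $P\otimes\wedge^{i-1}P$, hence small. Its rank is $\binom di$. For a prime $\ell\ne p$, this rank is prime to $\ell$ when $i$ is the largest power of $\ell$ dividing $d$. So these ranks generate the unit ideal of $\Lambda$.

Now consider the morphisms between $\U(M)_\Lambda$ and $e_1\U(\cY)_\Lambda$ given by
\[
a:=e_1\circ\pi^*,\qquad b:=\sum_jc_j\,\pi_*(Q_j\otimes-)\circ e_1.
\]
By the projection formula, $ba$ is multiplication by $w:=b(1)\in K_0(M)_\Lambda$. The geometric generic fiber of $\pi$ is $BG$ for a finite group scheme $G$. There $e_1$ restricts to $[\cO(G)]/|G|$, since both are idempotents with the same traces. The Euler characteristic of $\mathbf R\Gamma(BG,Q_j\otimes\cO(G))$ is the rank of $Q_j$. So $w$ has rank $1/|G|$, and it is a unit by Lemma \ref{lem:units}(ii).

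By smallness, the assignment $\cK\mapsto\sum_jc_j\,q_{2*}(q_1^*(Q_j\otimes-)\otimes\cK)$ defines a homomorphism $\Phi\colon G_0(\cW)_\Lambda\to\End(\U(\cY)_\Lambda)$. Flat base change gives $ab=\Phi(e_{12}[\cO_\cW])$. By Lemma \ref{lem:diagonal}, $ab$ is multiplication by a class in $K_0(\cY)_\Lambda$. Evaluating at $1$ shows that this class is $e_1\pi^*(w)$, a unit of $e_1K_0(\cY)_\Lambda$. Thus $ab$ and $ba$ are invertible, and so is $a$.\qed

\section{Proofs: reduction to schemes}
In this section $k$ is algebraically closed. We use two published results.
\begin{itemize}
\item \cite[Thm.~7.3]{dJ}: Let $Z$ be an integral proper $k$-scheme and $\overline H\subseteq\Aut(Z)$ a finite group. There exist a smooth projective variety $Z_1$, a finite group $\overline H_1\subseteq\Aut(Z_1)$, a surjection $\overline H_1\to\overline H$, and an equivariant alteration $Z_1\to Z$, such that $k(Z_1)^{\overline H_1}$ is purely inseparable over $k(Z)^{\overline H}$.
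\item \cite{BLS}: Let a finite group $S$ of order prime to $p$ act on a smooth projective variety $Z_1$. Then $\perf([Z_1/S])$ is an admissible subcategory of $\perf(Y)$ for some smooth projective $Y$. In particular, $\U([Z_1/S])$ is a direct summand of $\U(Y)$.
\end{itemize}

\begin{lemma}\label{lem:alteration}
Let $\cY$ be a smooth proper connected stack and $\ell\ne p$ a prime. There exist a finite $\ell$-group $S$ acting on a smooth projective variety $Z_1$, and a morphism $g\colon[Z_1/S]\to\cY$, such that $g_*$ preserves perfect complexes and $g_*\cO$ has rank prime to $\ell$.
\end{lemma}
\begin{proof}
We first construct a Galois closure. Choose a finite surjection $Z_0\to\cY$ from a scheme, and let $m$ be the number of points in its geometric generic fiber. The symmetric group $\mathfrak S_m$ acts over $\cY$ on the $m$-fold fiber power of $Z_0$. In the geometric generic fiber of this power, the tuples of distinct points form an $\mathfrak S_m$-torsor. Let $Z$ be the reduced irreducible component through one such tuple, and let $H\subseteq\mathfrak S_m$ be its stabilizer. Then $Z$ is an integral proper scheme, finite over $\cY$. The group $H$ acts simply transitively on the points of its geometric generic fiber.

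Let the generic gerbe of $\cY$ be a gerbe over $F$, with geometric stabilizer $G$. The geometric generic fiber of $Z$ is a $G$-torsor over $\Spec(k(Z)\otimes_F\overline F)$. The length of each of its local rings is therefore $|G^0|$ times the inseparable degree of $k(Z)/F$. This is a power of $p$, so $Z\to\cY$ has generic degree $p^a|H|$ for some $a$.

Apply de Jong's theorem to the image $\overline H$ of $H$ in $\Aut(Z)$, and set $H_1:=H\times_{\overline H}\overline H_1$. This group acts on $Z_1$ over $\cY$, and $g_1\colon Z_1\to\cY$ has generic degree $p^b|H_1|$ for some $b$. The action on the points of the geometric generic fiber is free. Indeed, an element fixing such a point has trivial image in $H$. It then belongs to the kernel of $\overline H_1\to\overline H$, which acts faithfully on $k(Z_1)$, and so it is trivial.

Let $S$ be a Sylow $\ell$-subgroup of $H_1$, and $g\colon[Z_1/S]\to\cY$ the induced morphism. The functor $g_*$ is the $S$-invariant summand of pull-back to $Z_1$ followed by $g_{1*}$. Hence it preserves perfect complexes. By freeness, $g_*\cO$ has rank $p^b[H_1:S]$.
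\end{proof}

\subsection*{Proof of Theorem \ref{thm:schemes}}
Let $\ell\ne p$ be a prime and $\Lambda=\bbZ_{(\ell)}$. Each connected component $\cY$ of each $I_r\cX$ is smooth and proper. Choose $g$ as in Lemma \ref{lem:alteration}. The composition $g_*\circ g^*$ is multiplication by $[g_*\cO]$, which is invertible on $e_1\U(\cY)_\Lambda$ by Lemma \ref{lem:local}. So $e_1\U(\cY)_\Lambda$ is a direct summand of $\U([Z_1/S])_\Lambda$. By \cite{BLS} and Theorem \ref{thm:main}, it follows that $\U(\cX)_\Lambda$ is a direct summand of $\U(Y_\ell)_\Lambda$ for some smooth projective scheme $Y_\ell$.

Consider the elements $m\in\bbZ[1/p]$ such that $m$ times the identity of $\U(\cX)_{1/p}$ factors through $\U(Y)_{1/p}$ for some smooth projective $Y$. Taking disjoint unions shows that they form an ideal. Clearing denominators in the previous paragraph shows that this ideal lies in no maximal ideal $(\ell)$. Hence it contains $1$.\qed

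\appendix
\section{Nilpotency in the Grothendieck ring of a stack}
Here stacks are not assumed to be smooth. For related nilpotence results on finite quotients, see \cite[Appendix~A]{TV1}.

\begin{theorem}\label{thm:nil}
Let $\cY$ be a stack over any field and $R\subseteq\bbC$ a subring. Suppose that $\alpha\in K_0(\cY)_R$ has trace zero at every twisted point. Then every $\beta\in G_0(\cY)_R$ is annihilated by a power of $\alpha$.
\end{theorem}
\begin{proof}
Call a finite group scheme $G$ over an algebraically closed field \emph{good} if the theorem holds for $BG$. Note that $R$ is flat over $\bbZ$, so extending coefficients preserves injections and exact sequences.

\emph{Step 1: the theorem holds if all geometric stabilizers of $\cY$ are good.} We use Noetherian induction. By d\'evissage and the projection formula, we may assume that $\cY$ is integral. Let $\cG$ be its generic gerbe, over a field $F$. Coherent sheaves on $\cG$ have finite length, so $G_0(\cG)$ is free. For a finite extension $F'/F$, pull-back to $\cG_{F'}$ followed by push-forward is multiplication by $[F':F]$. Hence $G_0(\cG)\to G_0(\cG_{\overline F})$ is injective. Since $\cG_{\overline F}\simeq BG$ with $G$ good, some $\alpha^N\beta$ restricts to zero on $\cG$. It therefore comes from a smaller closed substack, to which induction applies.

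\emph{Step 2: diagonalizable groups are good.} If $G$ has character group $C$, then $K_0(BG)_R=R[C]$. Every homomorphism $C\to\bbQ/\bbZ$ defines a twisted point, so the traces include all the complex characters of $C$. An element with zero traces is thus zero.

\emph{Step 3: every $G$ is good.} Embed $G$ in $\mathrm{GL}_m$, let $T\subset\mathrm{GL}_m$ be a maximal torus, and put $\cZ:=[G\backslash(\mathrm{GL}_m/T)]$. The morphism $\cZ\to BG$ is a composition of torsors under vector bundles and of projective bundles. By homotopy invariance and the projective bundle theorem \cite[Thms.~3.1 and 4.1]{Th}, the pull-back $G_0(BG)\to G_0(\cZ)$ is injective. The geometric stabilizers of $\cZ$ are subgroups of tori, so the theorem holds for $\cZ$ by Steps 1 and 2. Hence it holds for $BG$.

Steps 1 and 3 together prove the theorem.
\end{proof}

\end{document}
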